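\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{descript}[theorem]{Description}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kon}{k_{\mathrm{on}}}
\newcommand{\koff}{k_{\mathrm{off}}}
\newcommand{\kfb}{k_{\mathrm{fb}}}
\newcommand{\heq}{h_{\mathrm{eq}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof of the Fleming--Viot limit\\ in a stochastic model for cell polarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Positive feedback can make the signaling molecules of a cell cluster on its membrane. Gupta showed that a rescaled model of this effect, due to Altschuler, Angenent, Wang and Wu, converges to a Fleming--Viot process as the number of molecules grows. We give an elementary proof of his theorem. Two estimates for a finite birth and death chain control the number of molecules on the membrane, and one Taylor expansion identifies the limit. The initial time shift can be taken to be deterministic, and the limiting initial state is then a Dirichlet random measure.
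\end{abstract}

\section{Introduction}\label{sec1}

A cell is polarized when certain molecules on its membrane gather in one region. Altschuler, Angenent, Wang and Wu \cite{AAWW} proposed a model in which polarity comes from feedback alone: a molecule on the membrane can attract molecules from the cytosol to its own position. Gupta \cite{G1} multiplied the recruitment and dissociation rates of this model by the number of molecules. He proved that the rescaled model converges to a Fleming--Viot process, and based his analysis of polarity in large cells on this limit.

The proof in \cite{G1} has two parts. The mass on the membrane is controlled by a coupling with a supercritical branching process, a limit theorem for that process, and a lemma of Katzenberger \cite{Kat} on stochastic integrals with a large drift. The limit is then found through the particle construction of Donnelly and Kurtz \cite{DK99}, the Markov mapping theorem and de Finetti's theorem. Gupta \cite{G2} later treated populations with several types by a different method, related to the large drift theory of \cite{Kat}. Fleming--Viot limits for other regulated populations appear in Billiard, Ferri\`ere, M\'el\'eard and Tran \cite{BFMT}, Kern and Wiederhold \cite{KW} and Forien \cite{For}. Adeosun and Pfaffelhuber \cite{AP} give a general convergence theorem for Markov processes with a large drift.

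In this paper we prove the theorem of \cite{G1} with none of the tools just listed. A first-step recursion shows that the mass reaches its equilibrium quickly, and the fourth power of the deviation shows that it stays there. Once the empirical measure is divided by its mass, births and deaths have no drift, and a second-order expansion produces the limiting generator. Besides the well-posedness of the limit, which the statement presupposes, we quote only the textbook criterion for convergence of martingale problems.

The ingredients are classical. In particular, dividing by the mass is not our idea. It is the simplest case of the projection used in \cite{Kat,G2}, and the normalized measure is also the object studied in \cite{BFMT,KW,For}. Our contribution is a short and complete argument for this model, including the growth from an empty membrane. Here is the model, with the scaling of \cite{G1}.

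\begin{descript}\label{description}
A cell contains $N$ molecules. Each lies in the cytosol or on the membrane, which is a sphere $E\subset\mathbb{R}^3$ of radius $R$. A membrane molecule has a \emph{type} $x=(y,z)$ in $S=E\times[0,1]$, where $y$ is its location and $z$ is its clan indicator. Let $\lambda$ be the uniform probability measure on $S$. When $n$ molecules are on the membrane, the dynamics is as follows.
\begin{itemize}
\item \emph{Association (immigration).} At total rate $\kon(N-n)$, a molecule with a type drawn from $\lambda$ joins the membrane.
\item \emph{Recruitment (birth).} At rate $\kfb(N-n)$, each membrane molecule adds a molecule of its own current type.
\item \emph{Dissociation (death).} At rate $N\koff$, each membrane molecule returns to the cytosol.
\item \emph{Diffusion.} The locations perform independent Brownian motions with generator $\frac D2\Delta$, where $\Delta$ is the Laplace--Beltrami operator of $E$. Clan indicators do not move.
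\end{itemize}
At time $0$ the membrane is empty.
\end{descript}

\begin{assumption}
$\kon>0$ and $\kfb>\koff>0$.
\end{assumption}

The results are stated in Section \ref{sec2}, interpreted in Section \ref{sec3} and proved in Section \ref{sec4}.

\section*{Notation}

We write $\mathcal{P}(S)$ for the probability measures on $S$ and $\mathcal{M}_1(S)$ for the positive measures of mass at most $1$. Both are compact in the weak topology, which we metrize by the bounded Lipschitz distance. We put $\langle f,\mu\rangle=\int f\,d\mu$. The Skorohod space of $K$-valued paths is $D_K[0,\infty)$, and $\Rightarrow$ denotes convergence in distribution.

Let $\mathcal{C}$ be the class of functions on $S$ that are jointly continuous together with their first and second derivatives in $y$. The operators $\nabla$ and $\Delta$ act on $y$. The letter $C$ denotes a constant that depends only on $\kon,\koff,\kfb$ and may change from line to line. Finally,
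\[
\heq=1-\frac{\koff}{\kfb},\qquad \alpha=\frac{1-\heq}{\heq},\qquad \theta=\frac{\kon}{\kfb}.
\]

\section{The main results}\label{sec2}

Let $x_1(t),\dots,x_{n^N(t)}(t)$ be the types on the membrane at time $t$, and set
\[
\mu^N(t)=\frac1N\sum_{l=1}^{n^N(t)}\delta_{x_l(t)},\qquad h^N(t)=\frac{n^N(t)}N .
\]
At $\mu=\frac1N\sum_{l=1}^n\delta_{x_l}$, the generator of $\mu^N$ is
\begin{equation}\label{genN}
\begin{split}
\A^N\Phi(\mu)={}&\frac D2\sum_{l=1}^n\Delta_l\Phi(\mu)
+\kon(N-n)\int_S\bigl[\Phi(\mu+\tfrac1N\delta_x)-\Phi(\mu)\bigr]\lambda(dx)\\
&+\kfb(N-n)\sum_{l=1}^n\bigl[\Phi(\mu+\tfrac1N\delta_{x_l})-\Phi(\mu)\bigr]
+N\koff\sum_{l=1}^n\bigl[\Phi(\mu-\tfrac1N\delta_{x_l})-\Phi(\mu)\bigr],
\end{split}
\end{equation}
where $\Delta_l$ acts on the $l$th location. For fixed $N$ the jump rates are bounded. Hence It\^o's formula shows that $\Phi(\mu^N(t))-\int_0^t\A^N\Phi(\mu^N(s))\,ds$ is a martingale whenever, for each $n$, $\Phi$ and its first two derivatives in the locations are continuous in $(x_1,\dots,x_n)$.

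For $F(\nu)=\prod_{i=1}^m\langle f_i,\nu\rangle$, with $f_i\in\mathcal{C}$ and $\nu\in\mathcal{P}(S)$, define
\begin{equation}\label{gen}
\begin{split}
\A F(\nu)={}&\sum_{i=1}^m\Bigl(\frac D2\langle\Delta f_i,\nu\rangle+\kon\alpha\bigl(\langle f_i,\lambda\rangle-\langle f_i,\nu\rangle\bigr)\Bigr)\prod_{k\ne i}\langle f_k,\nu\rangle\\
&+\kfb\alpha\sum_{i\ne j}\bigl(\langle f_if_j,\nu\rangle-\langle f_i,\nu\rangle\langle f_j,\nu\rangle\bigr)\prod_{k\ne i,j}\langle f_k,\nu\rangle .
\end{split}
\end{equation}
The linear span of these functions is a dense subalgebra of $C(\mathcal{P}(S))$, by the Stone--Weierstrass theorem. The operator $\A$ is a Fleming--Viot generator. Its mutation operator $f\mapsto\frac D2\Delta f+\kon\alpha(\langle f,\lambda\rangle-f)$ generates a Feller semigroup and has $\mathcal{C}$ as a core. The martingale problem for $\A$ is therefore well posed \cite[Theorem 3.2]{EK93}, and its solution is the limit process of \cite{G1}.

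The following is Theorem 2.3 of \cite{G1}. That theorem asserts the existence of stopping times $\tau_N$, tending to $0$ almost surely, for which (A) and (B) hold. We show that constants will do.

\begin{theorem}\label{main}
Let $\tau_N=N^{-1/2}$, $\hat h^N(t)=h^N(\tau_N+t)$ and $\hat\mu^N(t)=\mu^N(\tau_N+t)$.
\begin{itemize}
\item[\textup{(A)}] For every $T>0$, $\sup_{0\le t\le T}|\hat h^N(t)-\heq|\Rightarrow0$ as $N\to\infty$.
\item[\textup{(B)}] Suppose that $\hat\mu^N(0)\Rightarrow\mu(0)$, and let $\pi_0$ be the law of $\mu(0)/\heq$. Then $\hat\mu^N\Rightarrow\heq\nu$ in $D_{\mathcal{M}_1(S)}[0,\infty)$, where $\nu$ is the Fleming--Viot process with generator $\A$ and initial distribution $\pi_0$.
\end{itemize}
\end{theorem}

\begin{remark}
The choice of $\tau_N$ is not important. If $\tau_N$ are any finite stopping times with $h^N(\tau_N)\Rightarrow\heq$, then Lemma \ref{stay} gives (A), and the proof of (B) applies unchanged.
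\end{remark}

An argument that the initial laws do converge is sketched in \cite{G1}. For our $\tau_N$ the limit can be identified. The next result is a supplement and is not used in the proof of Theorem \ref{main}.

\begin{proposition}\label{initial}
For $\tau_N=N^{-1/2}$ the hypothesis of \textup{(B)} holds, and $\pi_0$ is the law of the Dirichlet random measure on $S$ with parameter $\theta\lambda$.
\end{proposition}

\section{The biological interpretation}\label{sec3}

The two parts of Theorem \ref{main} correspond to two time scales. Almost at once, the membrane takes up a fraction $\heq$ of the molecules. Its composition then changes at a rate of order one. The expansion in Section \ref{secB} shows where each term of \eqref{gen} comes from. Association dilutes the existing population and so acts as mutation. Recruitment and dissociation favor no type, but their fluctuations add up to the sampling term, and at equilibrium each supplies half of it.

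Gupta \cite{G1} showed that at stationarity the ranked clan sizes have the Poisson--Dirichlet law with parameter $\theta$. This is also the law of the ranked atoms of the Dirichlet measure in Proposition \ref{initial}. The clan sizes are thus in equilibrium as soon as the membrane has filled. At that moment each clan occupies a single point in the limit, and it is the spatial spread of the clans that takes time to develop.

\section{Proofs}\label{sec4}

Throughout, $N$ is large enough that $N^{-1/4}<\heq$ and $N\heq\ge4$.

\subsection{Proof of part (A) of Theorem \ref{main}}

The process $n^N$ is an irreducible birth and death chain on $\{0,\dots,N\}$, started at $0$, with upward and downward rates
\[
b_n=(N-n)(\kon+\kfb n),\qquad d_n=N\koff n .
\]
Let $\rho_N$ be the first time at which $h^N\ge\heq-N^{-1/4}$. The jumps of $h^N$ have size $1/N$, so $|h^N(\rho_N)-\heq|\le N^{-1/4}$.

\begin{lemma}\label{arrive}
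$\E\rho_N\le CN^{-3/4}\log N$.
\end{lemma}

\begin{proof}
Put $\varepsilon=N^{-1/4}$. Let $t_n<\infty$ be the mean time that the chain takes to go from $n$ to $n+1$, and let $t_{-1}=0$. Then $\E\rho_N$ is the sum of $t_n$ over $0\le n<N(\heq-\varepsilon)$. Conditioning on the first jump gives $(b_n+d_n)t_n=1+d_n(t_{n-1}+t_n)$, that is,
\[
t_n=\frac1{b_n}+\frac{d_n}{b_n}\,t_{n-1}.
\]
For $n$ in the above range we have $N-n\ge N(1-\heq+\varepsilon)$. Since $\koff/\kfb=1-\heq$, it follows that
\[
\frac1{b_n}\le\frac{C}{N(n+1)},\qquad \frac{d_n}{b_n}\le\frac{1-\heq}{1-\heq+\varepsilon}\le1-\varepsilon .
\]
Summing the recursion yields $\E\rho_N\le CN^{-1}\log N+(1-\varepsilon)\E\rho_N$, which is the claim.
\end{proof}

\begin{lemma}\label{stay}
For every finite stopping time $\rho$, every $T>0$ and every $0<\delta\le\heq/2$,
\[
\PP\Bigl(\sup_{0\le t\le T}|h^N(\rho+t)-\heq|\ge\delta\Bigr)\le\delta^{-4}\Bigl(\E\bigl[(h^N(\rho)-\heq)^4\bigr]+\frac{CT}N\Bigr).
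\]
\end{lemma}

\begin{proof}
Write $h=n/N$ and $u=h-\heq$. Then
\[
\frac{b_n-d_n}N=\kon(1-h)-N\kfb hu,\qquad b_n+d_n\le CN^2 .
\]
Use the inequality $(u+s)^4-u^4\le4u^3s+8u^2s^2+3s^4$ with $s=\pm1/N$. When $h\ge\heq/2$, it shows that the generator of the chain, applied to $u^4$, is at most
\[
4u^3\,\frac{b_n-d_n}N+(b_n+d_n)\Bigl(\frac{8u^2}{N^2}+\frac3{N^4}\Bigr)
\le-2\kfb\heq Nu^4+Cu^2+\frac C{N^2}\le\frac CN .
\]
Here we used $|u|\le1$ and then maximized a quadratic in $u^2$. Let $\sigma$ be the first $t\ge0$ with $|h^N(\rho+t)-\heq|\ge\delta$. By Dynkin's formula,
\[
\delta^4\,\PP(\sigma\le T)\le\E\bigl[(h^N(\rho+(\sigma\wedge T))-\heq)^4\bigr]\le\E\bigl[(h^N(\rho)-\heq)^4\bigr]+\frac{CT}N. \qedhere
\]
\end{proof}

If $\rho_N\le\tau_N$, then $[\tau_N,\tau_N+T]\subset[\rho_N,\rho_N+T+1]$. We bound $\PP(\rho_N>\tau_N)$ by Markov's inequality and Lemma \ref{arrive}, and apply Lemma \ref{stay} with $\rho=\rho_N$. For $0<\delta\le\heq/2$ this gives
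\[
\PP\Bigl(\sup_{0\le t\le T}|\hat h^N(t)-\heq|\ge\delta\Bigr)\le\frac{C\log N}{N^{1/4}}+\frac{C(1+T)}{\delta^4N}\longrightarrow0 ,
\]
and part (A) is proved. \qed

\subsection{Proof of part (B) of Theorem \ref{main}}\label{secB}

For $\mu\in\mathcal{M}_1(S)$ let $\Gamma(\mu)=\mu/\langle1,\mu\rangle$, with the convention $\Gamma(0)=\lambda$.

\begin{lemma}\label{expand}
Let $F(\nu)=\prod_{i=1}^m\langle f_i,\nu\rangle$ with $f_i\in\mathcal{C}$. There is a constant $C_F$, independent of $N$, such that for every $\mu=\frac1N\sum_{l=1}^n\delta_{x_l}$ with $h=n/N\in[\heq/2,1]$,
\[
\bigl|\A^N(F\circ\Gamma)(\mu)-\A F(\Gamma(\mu))\bigr|\le C_F\Bigl(\frac1N+|h-\heq|\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\nu=\Gamma(\mu)$. Adding a molecule of type $x$ turns $\nu$ into $\nu+s(\delta_x-\nu)$ with $s=1/(n+1)$. Removing one does the same with $s=-1/(n-1)$. Let $g_i=f_i-\langle f_i,\nu\rangle$. Multiplying out, we find, uniformly in $x$, $\nu$ and $|s|\le1$,
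\[
F\bigl(\nu+s(\delta_x-\nu)\bigr)=\prod_{i=1}^m\bigl(\langle f_i,\nu\rangle+sg_i(x)\bigr)=F(\nu)+sF_1(x)+s^2F_2(x)+O(|s|^3),
\]
where
\[
F_1=\sum_ig_i\prod_{k\ne i}\langle f_k,\nu\rangle,\qquad F_2=\sum_{i<j}g_ig_j\prod_{k\ne i,j}\langle f_k,\nu\rangle .
\]
In this notation, \eqref{gen} reads
\begin{equation}\label{short}
\A F(\nu)=\frac D2\langle\Delta F_1,\nu\rangle+\kon\alpha\langle F_1,\lambda\rangle+2\kfb\alpha\langle F_2,\nu\rangle .
\end{equation}
The key point is that $\langle F_1,\nu\rangle=0$. In a birth or a death, $x$ is drawn from $\nu$, so these fast events have no first-order effect. As $n\ge N\heq/2$, the three jump terms of \eqref{genN} are, in order,
\begin{align*}
\kon(N-n)\Bigl(\frac{\langle F_1,\lambda\rangle}{n+1}+O(n^{-2})\Bigr)&=\kon\frac{1-h}h\langle F_1,\lambda\rangle+O(1/N),\\
\kfb(N-n)n\Bigl(\frac{\langle F_2,\nu\rangle}{(n+1)^2}+O(n^{-3})\Bigr)&=\kfb\frac{1-h}h\langle F_2,\nu\rangle+O(1/N),\\
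N\koff n\Bigl(\frac{\langle F_2,\nu\rangle}{(n-1)^2}+O(n^{-3})\Bigr)&=\frac{\koff}h\langle F_2,\nu\rangle+O(1/N).
\end{align*}
By the product rule, the diffusion term is
\[
\frac D2\langle\Delta F_1,\nu\rangle+\frac D{2n}\sum_{i\ne j}\langle\nabla f_i\cdot\nabla f_j,\nu\rangle\prod_{k\ne i,j}\langle f_k,\nu\rangle=\frac D2\langle\Delta F_1,\nu\rangle+O(1/N).
\]
The coefficients are Lipschitz in $h$ on $[\heq/2,1]$. At $h=\heq$ the four leading terms add up to \eqref{short}, because $\koff/\heq=\kfb\alpha$.
\end{proof}

We now use the standard criterion of Ethier and Kurtz \cite{EK}, in the following form. Theorems 3.9.1 and 3.9.4 there give the relative compactness, and Theorem 4.8.10 identifies the limit.

\begin{quote}
\emph{Let $K$ be a compact metric space. Let $A$ be a linear operator on $C(K)$ whose domain is a dense subalgebra and whose martingale problem is well posed. Let $X_N$ be processes with paths in $D_K[0,\infty)$, each adapted to some filtration, whose initial laws converge to $\pi_0$. Suppose that for each $F$ in the domain there are progressive processes $G_N$, bounded by a constant independent of $N$, such that $F(X_N(t))-\int_0^tG_N(s)\,ds$ is a martingale and $\E|G_N(t)-AF(X_N(t))|\to0$ for every $t$. Then $X_N$ converges in distribution in $D_K[0,\infty)$ to the solution of the martingale problem for $(A,\pi_0)$.}
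\end{quote}

By linearity it is enough to consider $F$ as in Lemma \ref{expand}. Let $\sigma_N=\inf\{t\ge0:\hat h^N(t)<\heq/2\}$, and set
\[
X_N(t)=\Gamma\bigl(\hat\mu^N(t\wedge\sigma_N)\bigr),\qquad G_N(t)=\mathbf{1}_{\{t<\sigma_N\}}\,\A^N(F\circ\Gamma)(\hat\mu^N(t)).
\]
By optional stopping, $F(X_N(t))-\int_0^tG_N(s)\,ds$ is a martingale. After enlarging $C_F$, we have
\[
|G_N(t)-\A F(X_N(t))|\le C_F\Bigl(\frac1N+\sup_{s\le t}|\hat h^N(s)-\heq|\Bigr).
\]
For $t<\sigma_N$ this is Lemma \ref{expand}. For $t\ge\sigma_N$ it holds because $G_N(t)=0$, $\A F$ is bounded and the supremum is at least $\heq/2$. The right side is at most $2C_F$, so the $G_N$ are uniformly bounded, and it tends to $0$ in mean by part (A).

Part (A) also shows that $\mu(0)$ has mass $\heq$ almost surely. Since $\Gamma$ is continuous away from $0$, we get $X_N(0)\Rightarrow\mu(0)/\heq$. The criterion now gives $X_N\Rightarrow\nu$.

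Finally, fix $T>0$. On the event $\{\sigma_N>T\}$ we have, for all $t\le T$,
\[
\hat\mu^N(t)-\heq X_N(t)=(\hat h^N(t)-\heq)X_N(t).
\]
By part (A), this event has probability tending to $1$, and the total variation norm of the right side tends to $0$ in probability, uniformly on $[0,T]$. Hence $\hat\mu^N\Rightarrow\heq\nu$ in $D_{\mathcal{M}_1(S)}[0,\infty)$. This completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Proposition \ref{initial}}

The urn structure of families in birth, death and immigration processes is well known (see Kendall \cite{Ken} and Tavar\'e \cite{Tav}), and we only adapt it. Let $\zeta_1,\zeta_2,\dots$ be a P\'olya sequence: given $\zeta_1,\dots,\zeta_n$, the term $\zeta_{n+1}$ has law
\begin{equation}\label{polya}
\frac1{\theta+n}\Bigl(\theta\lambda+\sum_{l=1}^n\delta_{\zeta_l}\Bigr).
\end{equation}
Blackwell and MacQueen \cite{BM} proved that the terms are conditionally i.i.d.\ given a Dirichlet random measure $\xi$ with parameter $\theta\lambda$, with common law $\xi$. In particular, the sequence is exchangeable and $\frac1n\sum_{l\le n}\delta_{\zeta_l}\to\xi$ weakly, almost surely.

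Every membrane molecule descends from an immigrant, possibly itself. Call the type of that immigrant on arrival the \emph{founder type} of the molecule. Condition on the whole path of $n^N$. Since the rates depend only on $n$, an upward jump from $n$ is an immigration with probability $\theta/(\theta+n)$, and otherwise a birth from a uniformly chosen parent. So it adds a founder type according to the rule \eqref{polya}. A downward jump deletes a uniformly chosen founder type. By exchangeability and induction on the jumps, the founder types present at time $\tau_N$ are distributed, as a multiset, like $\zeta_1,\dots,\zeta_n$ with $n=n^N(\tau_N)$. Part (A) shows that $n^N(\tau_N)\to\infty$ in probability. Hence the normalized empirical measure $\xi_N$ of the founder types (set equal to $\lambda$ if there are none) satisfies $\xi_N\Rightarrow\xi$.

Given the genealogy and the founder types, each molecule present at time $\tau_N$ is joined to its founder's location by a Brownian path of duration $t\le\tau_N$. Since $\Delta y=-2y/R^2$, the mean squared Euclidean displacement along this path is $2R^2(1-e^{-Dt/R^2})\le2D\tau_N$. The expected distance between $\xi_N$ and $\Gamma(\hat\mu^N(0))$ is therefore at most $\sqrt{2D\tau_N}$, which tends to $0$. Together with $\hat h^N(0)\Rightarrow\heq$, this gives $\hat\mu^N(0)\Rightarrow\heq\xi$. \qed

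\end{document}
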